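\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\dd{\mathbf d}
\def\pp{\mathfrak p}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}

\title{The Ishii--Stade conjecture for Mellin transforms\\ of $GL(n,\R)$ Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_{n,a}(s)$ be the Mellin transform of a spherical principal series Whittaker function on $GL(n,\R)$. For every $n$ and $m$, we give a closed formula for $T_{n,a}(s)$ in terms of translates $T_{n,a}(s+\Sigma)$ with $\Sigma\ge0$ and $\Sigma_m=1$. This proves the Ishii--Stade conjecture for all $n$. We also obtain relations with prescribed positive shifts in all variables at once, and show that their denominators and degrees are optimal.

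We then prove that, for every $a$, each recurrence relation for $T_{n,a}(s)$ with rational coefficients follows from $n-1$ explicit ones. For generic $a$, we compute the residue of $T_{n,a}(s)$ at every pole, in every rank. Finally, we prove the analogue of the Ishii--Stade conjecture for all real semisimple groups.
\end{abstract}

\section{Introduction; definitions and notation}

Recurrence relations for the Mellin transform $T_{n,a}(s)$ of a spherical $GL(n,\R)$ Whittaker function go back to Friedberg and Goldfeld \cite{FG}. Stade and Trinh \cite{ST} found an explicit relation valid for all $n$. O'Connell \cite[\S2.4]{OC} has since observed that it is equivalent to the eigenvalue equations of the quantum Toda chain.

To move a line of integration in $s_m$ to the left, one needs a relation of a more special kind, in which \emph{every} translate is shifted to the right in $s_m$. Stade and Trinh obtained such relations for $n=4$, and used them to find all residues of $T_{4,a}$. The general case is the subject of the following conjecture, stated by Goldfeld, Stade and Woodbury \cite{GSW}. We write $a_I=\sum_{i\in I}a_i$ for $I\subset\{1,\dots,n\}$, and $(x)_\delta=x(x+1)\cdots(x+\delta-1)$. The sum of the coordinates of $\Sigma$ is denoted by $|\Sigma|$.

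\begin{conj}[Ishii--Stade]\label{IS}
Let $1\le m\le n-1$ and $\delta\in\Z_{\ge0}$. There are finitely many polynomials $P_i(s,a)$, and vectors $\Sigma_i\in\Z_{\ge0}^{n-1}$ with $m$th coordinate at least $\delta$, such that
\[
T_{n,a}(s)=\prod_{|I|=m}(s_m+a_I)_\delta^{-1}\sum_iP_i(s,a)\,T_{n,a}(s+\Sigma_i),
\qquad \deg P_i+2|\Sigma_i|=\delta\binom nm .
\]
\end{conj}

The conjecture is proved in \cite{GSW} for $n\le5$. We recall also that an unpublished verification for $n=6,7$ has been attributed to Ishii. For general $n$, it is one of the hypotheses of the asymptotic orthogonality relation for $SL(n,\Z)$ Maass forms that is the main theorem of \cite{GSW}.

In Section 2 we prove the conjecture for all $n$, by means of a closed formula (Theorems \ref{main} and \ref{shifts}). That hypothesis may therefore be removed from the orthogonality relation. Its other hypotheses, temperedness at infinity and a lower bound for Rankin--Selberg $L$-functions, are not addressed here.

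In Section 3 we determine all recurrence relations for $T_{n,a}$ (Theorem \ref{all}). In Section 4 we compute all residues of $T_{n,a}$ (Theorem \ref{res}). This extends the results of Stade \cite{St01} on the first pole of each sequence, and those of \cite{ST} on $n=4$. We deduce that the denominators and degrees in Theorem \ref{shifts} cannot be lowered (Proposition \ref{sharp}); we make no such claim about the number of translates. In Section 5 we extend Conjecture \ref{IS} to an arbitrary real semisimple group, and prove it there. In that generality, meromorphic continuation of the Mellin transform is due to Deitmar \cite{De}.

We now fix notation. Let $a\in\C^n$ satisfy $a_1+\dots+a_n=0$, and let $W_{n,a}(y_1,\dots,y_{n-1})$ be the spherical Whittaker function, normalized as in \cite{ST}. Put
\[
T(s)=T_{n,a}(s)=2^{n-1}\int_{(\R^+)^{n-1}}W_{n,a}(y)\prod_{j=1}^{n-1}(\pi y_j)^{2s_j}y_j^{-j(n-j)/2}\,\frac{dy_j}{y_j}.
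\]
Thus $T_{2,a}(s)=\Gamma(s_1+a_1)\Gamma(s_1+a_2)$. We set $T_{1,0}=1$.

We use the following standard facts \cite{St01,St02}. If $a$ stays in a bounded set and the $\re s_k$ are large, the integral converges absolutely and is holomorphic in $(s,a)$. It is symmetric in the $a_k$. For no $a$ does $W_{n,a}$ vanish identically. Identities involving $T$ are understood first for large $\re s_k$, and then by continuation.

Let $e_k$ be the $k$th unit vector, and let $(E_kF)(s)=F(s+e_k)$. By an \emph{operator} we mean a finite sum
\[
X=\sum_{\Sigma\in\Z_{\ge0}^{n-1}}P_\Sigma(s,a)E^\Sigma,\qquad E^\Sigma=E_1^{\Sigma_1}\cdots E_{n-1}^{\Sigma_{n-1}},
\]
with polynomial coefficients. Its \emph{weight} is the maximum of $\deg P_\Sigma+2|\Sigma|$. The weight of a product is at most the sum of the weights. Inequalities between vectors are meant coordinatewise. We write
\[
f(x)=\prod_{k=1}^n(x-a_k),\qquad f_I(x)=\prod_{i\in I}(x-a_i),\qquad p_i=s_{i-1}-s_i\quad(1\le i\le n),
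\]
where $s_0=s_n=0$. Note that
\begin{equation}\label{Ep}
E_kp_k=(p_k-1)E_k,\qquad E_kp_{k+1}=(p_{k+1}+1)E_k,
\end{equation}
and that $E_k$ commutes with every other $p_i$.

\section{Strictly positive shifts for general $n$}

Define polynomials in $x$, with operator coefficients, by $D_{i,i-1}=1$, $D_{i,i}=x-p_i$, and
\begin{equation}\label{Ddef}
D_{i,j}(x)=(x-p_j)D_{i,j-1}(x)+E_{j-1}D_{i,j-2}(x)\qquad(i<j\le n).
\end{equation}
Thus $D_{i,j}$ is a sum over the partitions of $\{i,\dots,j\}$ into singletons $\{k\}$ and pairs $\{k,k+1\}$. A singleton contributes the factor $x-p_k$, and a pair contributes $E_k$. By \eqref{Ep}, the factors in each summand commute, and so do the $D$'s attached to disjoint intervals.

After its denominators are cleared, the main theorem of \cite[\S2]{ST} says that $D_{1,n}(a_1)T=0$. By symmetry, the polynomial $D_{1,n}(x)T$ vanishes at every $a_k$. It has degree $n$ and leading coefficient $T$. Hence, as noted in \cite{OC},
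\begin{equation}\label{toda}
D_{1,n}(x)\,T=f(x)\,T,
\end{equation}
first for distinct $a_k$ and then for all $a$ by continuity.

We need two lemmas. The first records commutation relations familiar from Sklyanin's treatment of the Toda chain \cite{Sk}.

\begin{lem}\label{comm}
{\rm(a)} We have $[D_{i,j}(x),D_{i,j}(y)]=0$.

{\rm(b)} If $i\le j\le n-1$ and $C_{i,j}(x)=E_jD_{i,j-1}(x)$, then
\[
(x-y)[D_{i,j}(x),C_{i,j}(y)]=C_{i,j}(x)D_{i,j}(y)-C_{i,j}(y)D_{i,j}(x).
\]
\end{lem}

\begin{proof}
We use induction on $j$. Part (a) is trivial for $j\le i$. For $j=i$, both sides of (b) equal $(y-x)E_i$.

Let $j>i$, and abbreviate $D=D_{i,j-1}$, $C=C_{i,j-1}$, $p=p_j$. Then
\[
D_{i,j}(x)=(x-p)D(x)+C(x),\qquad C_{i,j}(x)=E_jD(x).
\]
Here $p$ commutes with $D$, and $[x-p,C(y)]=C(y)$. The induction hypothesis gives $[D(x),D(y)]=[C(x),C(y)]=0$. It also shows that $M=[D(x),C(y)]$ is symmetric in $x$ and $y$, with $(x-y)M=C(x)D(y)-C(y)D(x)$. Therefore
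\[
[D_{i,j}(x),D_{i,j}(y)]=\bigl((x-p)M+C(y)D(x)\bigr)-\bigl((y-p)M+C(x)D(y)\bigr)=0,
\]
which is (a).

Next, $[D_{i,j}(x),E_j]=-E_jD(x)$ and $[D_{i,j}(x),D(y)]=-M$. So the left side of (b) is $(y-x)E_j\bigl(D(x)D(y)+M\bigr)$. The right side is
\[
E_j\bigl((y-x)D(x)D(y)+D(x)C(y)-D(y)C(x)\bigr).
\]
The two agree, since $D(x)C(y)-D(y)C(x)=C(y)D(x)-C(x)D(y)=(y-x)M$.
\end{proof}

The second lemma is classical interpolation; for part (a), compare \cite{CL}.

\begin{lem}\label{interp}
Suppose the $a_k$ are distinct. Let $A(x)=x^m+\cdots$ and $B(x)=x^{n-m}+\beta x^{n-m-1}+\cdots$ be monic polynomials over a commutative $\C$-algebra. Then
\[
\text{\rm(a)}\quad\sum_{|I|=m}\ \prod_{l\notin I}\frac{A(a_l)}{f_I(a_l)}=1;\qquad\quad
\text{\rm(b)}\quad\sum_{k\notin I}\frac{f_I(a_k)B(a_k)}{f'(a_k)}=\beta-a_I\quad\text{if }|I|=m.
\]
\end{lem}

\begin{proof}
The polynomials of degree at most $n-m$ in the $m$ lower coefficients of $A$ form a space of dimension $\binom nm$. The $I$th summand in (a) lies in this space. At $A=f_J$ it takes the value $1$ if $J=I$, and $0$ otherwise. So the summands form a basis, and (a) is the expansion of the constant $1$.

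For (b), let $g=f/f_I$. The polynomial $B-g$ has degree less than $n-m$, and its coefficient of $x^{n-m-1}$ is $\beta-a_I$. By Lagrange interpolation at the roots of $g$, this coefficient is $\sum_{k\notin I}B(a_k)/g'(a_k)$. Finally, $f'(a_k)=f_I(a_k)g'(a_k)$ for $k\notin I$.
\end{proof}

Now fix $m$ with $1\le m\le n-1$, and put
\[
A=D_{1,m},\qquad B=D_{m+1,n},\qquad A_0=D_{1,m-1},\qquad B_0=D_{m+2,n}.
\]
None of these contains $E_m$. The last two do not contain $s_m$, so they commute with $E_m$. We sort the summands of $D_{1,n}$ according to whether the pair $\{m,m+1\}$ occurs. Then \eqref{toda} becomes
\begin{equation}\label{split}
\bigl(f(x)-A(x)B(x)\bigr)T=A_0(x)B_0(x)E_mT.
\end{equation}
Our closed formula is as follows.

\begin{thm}\label{main}
Let $n\ge2$ and $1\le m\le n-1$.

{\rm(a)} If the $a_k$ are distinct, then
\begin{equation}\label{formula}
T=\sum_{|I|=m}\frac1{s_m+a_I}\sum_{k\notin I}\frac1{f'(a_k)}
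\Biggl(\prod_{l\notin I\cup\{k\}}\frac{A(a_l)}{f_I(a_l)}\Biggr)A_0(a_k)B_0(a_k)\,E_mT.
\end{equation}

{\rm(b)} Let $b_m(z)=\prod_{|I|=m}(z+a_I)$. Let $X_m$ be $b_m(s_m)$ times the expression applied to $E_mT$ in \eqref{formula}. Then $X_m$ has coefficients polynomial in $(s,a)$, has weight at most $\binom nm-2$, and does not contain $E_m$. For every $a$,
\begin{equation}\label{onestep}
b_m(s_m)\,T=X_mE_mT.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{comm}(a), the coefficients of $A$ and $B$ generate a commutative algebra. So Lemma \ref{interp} applies, with $\beta=-(p_{m+1}+\dots+p_n)=-s_m$. Part (a) of that lemma gives
\[
T=\sum_{|I|=m}T_I,\qquad T_I=\Biggl(\prod_{l\notin I}\frac{A(a_l)}{f_I(a_l)}\Biggr)T,
\]
and part (b) gives
\[
(s_m+a_I)T_I=-\sum_{k\notin I}\frac1{f'(a_k)}\Biggl(\prod_{l\notin I\cup\{k\}}\frac{A(a_l)}{f_I(a_l)}\Biggr)A(a_k)B(a_k)T.
\]
Since $f(a_k)=0$, equation \eqref{split} shows that $-A(a_k)B(a_k)T=A_0(a_k)B_0(a_k)E_mT$. This proves (a).

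For (b), regard the $a_k$ in $X_m$ as independent variables, and let $\Delta=\prod_{i<j}(a_i-a_j)$. Each denominator $f'(a_k)\prod_{l\notin I\cup\{k\}} f_I(a_l)$ divides $\Delta$, so $\Delta X_m$ has polynomial coefficients. These are antisymmetric in $a$, because $X_m$ is symmetric. Hence they are divisible by $\Delta$.

Each denominator has degree $n-1+m(n-m-1)$. The corresponding numerator has weight at most
\[
\binom nm-1+m(n-m-1)+(m-1)+(n-m-1).
\]
Subtracting gives the bound on the weight. Finally, \eqref{onestep} follows from (a) when the $a_k$ are distinct, and by continuity otherwise.
\end{proof}

\begin{rem}
For $n=2$, formula \eqref{formula} reads $T(s)=T(s+1)/((s+a_1)(s+a_2))$. For $n=4$ and $m=2$, with $\{k,l\}$ the complement of $I$, it reads
\[
T(s)=\sum_{|I|=2}\frac{(s_2+s_3-s_1)(s_1+a_k)(s_1+a_l)\,T(s+e_2)+(1+s_1-s_3-a_I)\,T(s+e_1+e_2)}{(s_2+a_I)f_I(a_k)f_I(a_l)}.
\]
This is a partial fraction form of the relation with positive shifts in $s_2$ found in \cite[\S3]{ST}.
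\end{rem}

We now iterate. For $\dd=(d_1,\dots,d_{n-1})\in\Z_{\ge0}^{n-1}$, put
\[
\Pi_\dd(s,a)=\prod_{m=1}^{n-1}\prod_{|I|=m}(s_m+a_I)_{d_m},\qquad \|\dd\|=\sum_{m=1}^{n-1}d_m\binom nm .
\]

\begin{thm}\label{shifts}
Let $n\ge2$.

{\rm(a)} For $1\le m\le n-1$ and $\delta\ge0$,
\[
\prod_{|I|=m}(s_m+a_I)_\delta\;T=(X_mE_m)^\delta\,T.
\]
In particular, Conjecture \ref{IS} is true, and every $\Sigma_i$ may be taken to have $m$th coordinate exactly $\delta$.

{\rm(b)} For every $\dd$ there are polynomials $P_\Sigma(s,a)$ such that, for all $a$,
\[
\Pi_\dd(s,a)\,T_{n,a}(s)=\sum_{\Sigma\ge\dd}P_\Sigma(s,a)\,T_{n,a}(s+\Sigma),\qquad \deg P_\Sigma+2|\Sigma|\le\|\dd\|.
\]
\end{thm}

\begin{proof}
Since $X_m$ commutes with $s_m$, we have $b_m(s_m+\delta)(X_mE_m)^\delta=(X_mE_m)^\delta b_m(s_m)$. The identity in (a) now follows from \eqref{onestep} by induction on $\delta$.

Every term $PE^\Sigma$ of $(X_mE_m)^\delta$ has $\Sigma_m=\delta$ and $\deg P\le t$, where $t=\delta\binom nm-2|\Sigma|$. If this inequality is strict, we write $P=(P+s_1^t)-s_1^t$ to obtain two terms of degree exactly $t$. This gives Conjecture \ref{IS}.

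Part (b) is trivial for $\dd=0$. To pass from $\dd$ to $\dd+e_m$, multiply the relation by $b_m(s_m+d_m)$. The terms with $\Sigma_m>d_m$ already have the required form. If $\Sigma_m=d_m$, then
\[
b_m(s_m+d_m)P_\Sigma E^\Sigma T=P_\Sigma E^\Sigma b_m(s_m)T=P_\Sigma E^\Sigma X_mE_mT,
\]
and every shift on the right is at least $\dd+e_m$. In both cases the weight grows by at most $\binom nm$.
\end{proof}

\section{The set of all recurrence relations}

Since $\sum p_i=\sum a_k=0$, we may write
\[
D_{1,n}(x)-f(x)=\sum_{j=2}^nH_jx^{n-j}.
\]
Then \eqref{toda} says that $H_2T=\dots=H_nT=0$. We will show that every other relation is a consequence of these. By translating and clearing denominators, it suffices to treat relations with polynomial coefficients and nonnegative shifts.

In this section $a$ is fixed and arbitrary, and degrees are taken in $s$ alone. Let $\mathcal A$ be the algebra of operators, filtered by weight. Its associated graded algebra is the commutative ring
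\[
S=\C[s_1,\dots,s_{n-1},q_1,\dots,q_{n-1}],\qquad \deg s_k=1,\quad\deg q_k=2,
\]
where $q_k$ is the symbol of $E_k$. Put $\chi_0=1$, $\chi_1=x-p_1$, and
\begin{equation}\label{chi}
\chi_j=(x-p_j)\chi_{j-1}+q_{j-1}\chi_{j-2}.
\end{equation}
Then $\chi_n=x^n+\sum_{j\ge2}h_jx^{n-j}$, where $h_j$ is homogeneous of degree $j$ and is the symbol of $H_j$.

Let $\pp=(h_2,\dots,h_n)$. The ring $S/\pp$ is the quantum cohomology ring of the flag manifold, and the next lemma is known in that setting \cite{Ko}. We include a proof.

\begin{lem}\label{prime}
The ring $S/\pp$ is a domain of Krull dimension $n-1$.
\end{lem}

\begin{proof}
At a common zero of the $h_j$ and the $q_k$ we have $\prod(x-p_i)=x^n$, so $s=0$. These $2n-2$ elements are therefore a homogeneous system of parameters of $S$, and hence a regular sequence. Consequently $S/\pp$ is a nonzero free $\C[q]$-module of finite rank. It has dimension $n-1$, and it embeds in $S'=(S/\pp)[q_1^{-1},\dots,q_{n-1}^{-1}]$, which has the same dimension. It remains to show that $S'$ is a domain.

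Map $\C[c]=\C[c_1,\dots,c_{n-1}]$ to $S'$ by sending the $c_i$ to the lower coefficients of $\chi_{n-1}$. Let $U$ be the set of polynomials mapped to units, and let $S''$ be the image of $U^{-1}\C[c]$ in $S'$. An element of $S''$ that is invertible in $S'$ is then invertible in $S''$.

Both $\chi_n=x^n$ and $\chi_{n-1}$ lie in $S''[x]$. Suppose that $\chi_j$ and $\chi_{j-1}$ do, where $j\ge2$. By \eqref{chi}, division of $\chi_j$ by the monic polynomial $\chi_{j-1}$ has quotient $x-p_j$ and remainder $q_{j-1}\chi_{j-2}$. Hence $S''$ contains $p_j$, $q_{j-1}^{\pm1}$, and the coefficients of $\chi_{j-2}$. Since $s_k=p_{k+1}+\dots+p_n$, descending induction gives $S''=S'$.

So $S'$ is a quotient of the domain $U^{-1}\C[c]$. A proper quotient would have dimension at most $n-2$. Hence $S'\cong U^{-1}\C[c]$.
\end{proof}

\begin{thm}\label{all}
Let $a$ be arbitrary, and let $X\in\mathcal A$ have weight $w$. Then $XT_{n,a}=0$ if and only if
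\[
X=Y_2H_2+\dots+Y_nH_n
\]
for some $Y_j\in\mathcal A$ of weight at most $w-j$. In that case the symbol of $X$ lies in $\pp$.
\end{thm}

\begin{proof}
Let $\mathcal J$ be the left ideal of operators that annihilate $T$. Then $\gr\mathcal J\supset\pp$, and for each $t$,
\[
\dim_\C\mathcal A_{\le t}T=\dim_\C(S/\gr\mathcal J)_{\le t}.
\]
Suppose that $\gr\mathcal J\ne\pp$. By Lemma \ref{prime}, $S/\gr\mathcal J$ has dimension at most $n-2$, so the right side is $O(t^{n-2})$.

On the other hand, the functions $E^\Sigma T$ are linearly independent over $\C$. Indeed, the Mellin transform is injective, so a linear relation among them would give a nonzero polynomial $P$ with $P(y)W_{n,a}(y)=0$. This is impossible, because $W_{n,a}$ is nonzero on an open set. So the left side is $\gg t^{n-1}$, a contradiction.

Thus $\gr\mathcal J=\pp$. If $X\in\mathcal J$ has weight $w$, its symbol is $\sum\eta_jh_j$ with $\eta_j$ homogeneous of degree $w-j$. Choose operators $Y_j$ with symbols $\eta_j$. Then $X-\sum Y_jH_j$ lies in $\mathcal J$ and has smaller weight, and we conclude by induction. The converse is \eqref{toda}.
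\end{proof}

\section{Poles and residues of $T_{n,a}(s)$}

Theorem \ref{shifts}(b), with all $d_m$ large, shows that
\[
T_{n,a}(s)\Big/\prod_{m=1}^{n-1}\prod_{|I|=m}\Gamma(s_m+a_I)
\]
is entire in $(s,a)$. Call $a$ \emph{generic} if $a_I-a_J\notin\Z$ whenever $I\ne J$ and $|I|=|J|$. For such $a$, the poles of $T$ are at most simple, and lie on the hyperplanes $s_m=-a_I-\delta$ with $|I|=m$ and $\delta\in\Z_{\ge0}$.

Fix a generic $a$, an index $m$, and a set $I$ of size $m$. Let
\[
R_\delta=\Res_{s_m=-a_I-\delta}T_{n,a}(s),
\]
a meromorphic function of the $s_k$ with $k\ne m$. Stade \cite[Theorem 3.2]{St01} proved that
\begin{equation}\label{R0}
R_0=\prod_{i\in I,\ k\notin I}\Gamma(a_k-a_i)\cdot T_{m,a'}(s')\,T_{n-m,a''}(s''),
\end{equation}
where
\begin{align*}
a'&=\Bigl(a_i-\frac{a_I}m\Bigr)_{i\in I},& s'_j&=s_j+\frac{j\,a_I}m&&(1\le j<m),\\
a''&=\Bigl(a_k+\frac{a_I}{n-m}\Bigr)_{k\notin I},& s''_j&=s_{m+j}+\frac{(n-m-j)a_I}{n-m}&&(1\le j<n-m).
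\end{align*}
We obtain every other residue by applying an explicit operator to $R_0$. The proof uses the raising operators from the method of separation of variables \cite{Sk,KL}.

\begin{thm}\label{res}
For every $\delta\ge0$,
\begin{equation}\label{resformula}
R_\delta=\sum_{\substack{\nu\in\Z_{\ge0}^I\\|\nu|=\delta}}\
\prod_{\substack{i,j\in I\\ i<j}}\frac{a_i+\nu_i-a_j-\nu_j}{a_i-a_j}\
\Biggl(\prod_{i\in I}\prod_{t=1}^{\nu_i}\frac{A_0(a_i+t-1)B_0(a_i+t)}{f(a_i+t)}\Biggr)R_0 .
\end{equation}
All operators in this formula commute. Moreover, $R_\delta$ is not identically zero.
\end{thm}

\begin{proof}
Commutativity follows from Lemma \ref{comm}(a).

Let $\mathcal F_\delta$ be the space of meromorphic functions on the hyperplane $s_m=-a_I-\delta$. Operators not containing $E_m$ act on each $\mathcal F_\delta$, while $E_m$ maps $\mathcal F_{\delta-1}$ to $\mathcal F_\delta$. In the coordinates $s_k$ with $k\ne m$, this last map is the identity. Write $C(x)=E_mA_0(x)$. Taking residues in \eqref{split}, we get
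\begin{equation}\label{splitres}
\bigl(f(x)-A(x)B(x)\bigr)R_\delta=B_0(x)C(x)R_{\delta-1}\qquad(\delta\ge1).
\end{equation}
The coefficient of $x^{n-2}$ on the right is $E_mR_{\delta-1}$. So $R_\delta=0$ would force $R_{\delta-1}=0$. Since $R_0\ne0$ by \eqref{R0}, no $R_\delta$ vanishes.

For $\nu\in\Z_{\ge0}^I$, put $u_i=a_i+\nu_i$ and
\[
V_\nu=\Bigl\{F\in\mathcal F_{|\nu|}:\ A(x)F=\prod_{i\in I}(x-u_i)\,F\Bigr\}.
\]
By genericity, different $\nu$ give different eigenvalues, so the sum of the $V_\nu$ is direct. Each $V_\nu$ is preserved by $A(y)$, $B(y)$ and $B_0(y)$.

Let $F\in V_\nu$. Lemma \ref{comm}(b), with $y=u_i$, gives
\[
(x-u_i)A(x)C(u_i)F=(x-u_i-1)\prod_{j\in I}(x-u_j)\,C(u_i)F.
\]
That is, $C(u_i)F\in V_{\nu+e_i}$. Since $C(x)$ has degree $m-1$, Lagrange interpolation yields
\begin{equation}\label{raise}
C(x)F=\sum_{i\in I}\Biggl(\prod_{j\in I\setminus\{i\}}\frac{x-u_j}{u_i-u_j}\Biggr)C(u_i)F\ \in\ \bigoplus_{i\in I}V_{\nu+e_i}.
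\end{equation}

We claim that $R_\delta=\sum_{|\nu|=\delta}F_\nu$ for certain $F_\nu\in V_\nu$. On $\mathcal F_0$, the operator $A(x)$ is the $GL(m)$ operator $D_{1,m}(x-a_I/m)$ in the variables $s'$. So $R_0\in V_0$, by \eqref{R0} and by \eqref{toda} for $GL(m)$. For $\delta\ge1$, none of the denominators $s_m+a_J$ in \eqref{formula} vanishes on $s_m=-a_I-\delta$. Taking residues in \eqref{formula} thus expresses $R_\delta$ through functions $C(a_k)R_{\delta-1}$, acted on by operators that preserve each $V_\nu$. The claim now follows from \eqref{raise} by induction.

Let $|\nu|=\delta$ and $\nu_i\ge1$. We take the $V_\nu$ component of \eqref{splitres}, using \eqref{raise}, and set $x=u_i$. The term $A(x)B(x)F_\nu$ disappears, as does every term on the right except the one coming from $F_{\nu-e_i}$. What remains is
\[
f(u_i)F_\nu=\Biggl(\prod_{j\in I\setminus\{i\}}\frac{u_i-u_j}{u_i-1-u_j}\Biggr)B_0(u_i)C(u_i-1)F_{\nu-e_i}.
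\]
Here $f(u_i)\ne0$ by genericity. The product in parentheses is the ratio of the Vandermonde products of $u$ and $u-e_i$. Iterating down to $F_0=R_0$, we find that $F_\nu$ is the $\nu$th summand of \eqref{resformula}.
\end{proof}

The denominators in \eqref{resformula} either cancel or combine with the gamma factors in \eqref{R0}, as we now show.

\begin{prop}\label{poly}
There is an operator $Q_\delta$ in the variables $s_k$, $k\ne m$, with coefficients polynomial in $(s,a)$ and weight at most $\delta\,(m(n-m)-1)$, such that
\[
R_\delta=\prod_{i\in I,\ k\notin I}\Gamma(a_k-a_i-\delta)\cdot Q_\delta\bigl[T_{m,a'}(s')\,T_{n-m,a''}(s'')\bigr].
\]
\end{prop}

\begin{proof}
Let $Q_\delta$ be the operator in \eqref{resformula} multiplied by $\prod_{i\in I,\,k\notin I}\prod_{t=1}^\delta(a_k-a_i-t)$. The stated identity then follows from \eqref{R0}. Regard the $a_k$ in $Q_\delta$ as independent variables. Each $f(a_i+t)$ has degree $n-1$ in $a$. So, if $Q_\delta$ has polynomial coefficients, its weight is at most $\delta m(n-m)+\delta(n-2)-\delta(n-1)$, as required.

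The denominators $a_i+t-a_k$ with $k\notin I$ have been cleared. In the $\nu$th summand, the only other nonconstant denominators are
\[
(a_i-a_j)\prod_{t=1}^{\nu_i}(a_i-a_j+t)\prod_{t=1}^{\nu_j}(a_j-a_i+t)=(-1)^{\nu_j}\prod_{t=-\nu_j}^{\nu_i}(a_i-a_j+t),
\]
for $i<j$ in $I$. Call this product $G_\nu$. It gives at most simple poles, along the hyperplanes $a_j=a_i+c$ with $c\in\Z$ and $-\nu_j\le c\le\nu_i$.

Fix $i,j,c$. On the set of $\nu$ satisfying these inequalities, define an involution $\nu\mapsto\nu'$ by $\nu_i'=\nu_j+c$ and $\nu'_j=\nu_i-c$, the other coordinates being unchanged. On the hyperplane we have
\[
\frac{\nu_i!\,\nu_j!\,G_\nu}{a_i-a_j+c}=(-1)^c\,\nu_i!\,\nu_j!\,\nu_i'!\,\nu_j'!,
\]
which is invariant under the involution. The multiset $\{a_i+1,\dots,a_i+\nu_i\}\cup\{a_j+1,\dots,a_j+\nu_j\}$ is invariant there too. Hence so is the product of all remaining factors of the summand, apart from the Vandermonde product in the numerator. That product changes sign, because $a_i+\nu_i$ and $a_j+\nu_j$ are interchanged. So the residues along the hyperplane sum to zero, and $Q_\delta$ has no poles.
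\end{proof}

\begin{rem}
For $n=4$ and $m=2$ we have $A_0(x)=x+s_1$ and $B_0(x)=x-s_3$. So $Q_\delta$ is a polynomial of degree at most $3\delta$, in agreement with \cite[\S4]{ST}. In general, $R_\delta$ is a finite combination of products of transforms of lower rank. Residues in further variables are therefore found by applying Theorem \ref{res} again.
\end{rem}

We can now show that Theorem \ref{shifts} is optimal.

\begin{prop}\label{sharp}
Let $\dd\ne0$. Suppose that a polynomial $P(s,a)$ and an operator $Y=\sum_{\Sigma\ge\dd}P_\Sigma(s,a)E^\Sigma$ satisfy $PT_{n,a}=YT_{n,a}$ for all $a$. Then $\Pi_\dd$ divides $P$. If $P=\Pi_\dd$, then $Y$ has weight at least $\|\dd\|$.
\end{prop}

\begin{proof}
Let $a$ be generic, $|I|=m$, and $0\le\delta<d_m$. Then $YT$ has no pole along $s_m=-a_I-\delta$. By Theorem \ref{res}, $T$ does have one. So $P$ vanishes on this hyperplane. Generic $a$ are dense, and the linear factors of $\Pi_\dd$ are pairwise nonproportional. Hence $\Pi_\dd$ divides $P$.

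Suppose that $P=\Pi_\dd$ and that $Y$ has weight less than $\|\dd\|$. For fixed $a$, the symbol of $\Pi_\dd-Y$ is then a monomial in the $s_k$. It lies in $\pp$ by Theorem \ref{all}, so some $s_k$ lies in $\pp$ by Lemma \ref{prime}. This is impossible, since $\pp$ is generated in degrees at least $2$.
\end{proof}

\section{The case of a general semisimple group}

We close with a second, less explicit argument that applies to all root systems. It is close in spirit to the Casselman--Osborne lemma \cite{CO}.

Let $G=N\exp(\mathfrak a)K$ be an Iwasawa decomposition of a connected real semisimple Lie group with finite center. Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots, $\varpi_1,\dots,\varpi_r$ the dual basis of $\mathfrak a$, and $\mathcal O_m$ the Weyl group orbit of $\varpi_m$. We use the coordinates $y_k=e^{\alpha_k}$ on $\exp\mathfrak a$, and identify $\varpi_k$ with $\theta_k=y_k\,\partial/\partial y_k$.

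Let $\psi$ be a nondegenerate unitary character of $N$, and let $a\in\mathfrak a_\C^*$. Let $W$ be a smooth function of moderate growth on $G/K$, with $W(ug)=\psi(u)W(g)$ for $u\in N$. Assume that $W$ is an eigenfunction of the invariant differential operators, with Harish-Chandra parameter $2a$. Put $\widetilde W=e^{-\rho}W|_{\exp\mathfrak a}$, where $\rho$ is half the sum of the positive roots, counted with multiplicity.

We use two standard facts; see \cite[Chapter 15]{Wa} and \cite{Ha}.

\begin{itemize}
\item There is a $c$ such that each $\theta$-derivative of $\widetilde W$ is $O\bigl(\prod y_k^{-c}(1+y_k)^{-t}\bigr)$ for all $t$. Hence
\[
T_G(s)=\int_{(\R^+)^r}\widetilde W(y)\prod_{k=1}^r y_k^{2s_k}\,\frac{dy_k}{y_k}
\]
converges for large $\re s_k$. This transform carries $y_k^2$ to $E_k$ and $\theta_k$ to $-2s_k$.

\item To each Weyl-invariant polynomial $\phi$ on $\mathfrak a_\C^*$ corresponds an invariant differential operator of order $\deg\phi$. Its radial part, conjugated by $e^\rho$, has the form
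\[
L_\phi=\phi(\theta)+\sum_{0\ne\beta\in\Z_{\ge0}^r}y^\beta P_\beta(\theta),\qquad|\beta|+\deg P_\beta\le\deg\phi .
\]
(Reduce modulo $U(\mathfrak g)\mathfrak k$ to $U(\mathfrak n)U(\mathfrak a)$. A root vector for $\alpha_k$ then acts as a multiple of $y_k$, and one for a nonsimple root acts as zero.) The $L_\phi$ commute, and $L_\phi\widetilde W=\phi(2a)\widetilde W$. For the Killing form $\kappa$ we have $L_\kappa=\kappa(\theta)-\sum c_ky_k^2$, with constants $c_k$.
\end{itemize}

For a finite sum $Z=\sum_{\beta\ge0}y^\beta P_\beta(\theta)$, we call $P_0$ the \emph{constant term} of $Z$. The next lemma is the usual uniqueness argument for Toda Hamiltonians.

\begin{lem}\label{rigid}
Let $L=\kappa(\theta)-\sum c_ky_k^2$, with arbitrary constants $c_k$. If $Z$ commutes with $L$ and has constant term zero, then $Z=0$.
\end{lem}

\begin{proof}
Otherwise, choose $\beta$ with $P_\beta\ne0$ and $|\beta|$ minimal. The coefficient of $y^\beta$ in $[L,Z]$ is $(\kappa(\theta+\beta)-\kappa(\theta))P_\beta(\theta)$. This is nonzero, since $\beta\ne0$ and $\kappa$ is nondegenerate.
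\end{proof}

\begin{thm}
For every $\dd\in\Z_{\ge0}^r$ there are polynomials $P_\Sigma(s,a)$ such that
\[
\prod_{m=1}^r\prod_{v\in\mathcal O_m}(s_m+a(v))_{d_m}\;T_G(s)=\sum_{\Sigma\ge\dd}P_\Sigma(s,a)\,T_G(s+\Sigma),
\]
with $\deg P_\Sigma+2|\Sigma|\le\sum_md_m|\mathcal O_m|$. When $\dd=e_m$, the $P_\Sigma$ may be taken independent of $a$.
\end{thm}

\begin{proof}
The substitution $y_k\mapsto-y_k$ fixes $L_\kappa$ and preserves constant terms. Applying Lemma \ref{rigid} to the difference between $L_\phi$ and its image, we see that $L_\phi$ contains only even powers of the $y_k$.

Fix $m$, let $\ell=|\mathcal O_m|$, and write $\prod_{v\in\mathcal O_m}(z-v)=\sum_{j=0}^\ell z^{\ell-j}\phi_j$. Each $\phi_j$ is Weyl-invariant and homogeneous of degree $j$. Put
\[
Z=\sum_{j=0}^\ell\theta_m^{\ell-j}L_{\phi_j},\qquad\text{so that}\qquad Z\widetilde W=\prod_{v\in\mathcal O_m}(\theta_m-2a(v))\,\widetilde W.
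\]
The constant term of $Z$ is $\prod_v(\varpi_m-v)$, which is zero because $\varpi_m\in\mathcal O_m$.

Deleting all terms divisible by $y_m$ is an algebra homomorphism; denote it by a bar. Each $\overline{L_{\phi_j}}$ commutes with $\overline{L_\kappa}$. So does $\theta_m$, since $\overline{L_\kappa}$ does not contain $y_m$. Lemma \ref{rigid} now gives $\overline Z=0$.

Thus $Z$ is a sum of terms $y^{2\Sigma}P(\theta)$ with $\Sigma_m\ge1$ and $\deg P+2|\Sigma|\le\ell$. Taking the Mellin transform of the formula for $Z\widetilde W$, and dividing by $(-2)^\ell$, proves the case $\dd=e_m$. The general case follows by the induction used for Theorem \ref{shifts}(b), which requires only these one-step relations and their weights.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CO} W. Casselman and M. S. Osborne, The $\mathfrak n$-cohomology of representations with an infinitesimal character, \emph{Compositio Math.} 31 (1975), 219--227.
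\bibitem{CL} W. Y. C. Chen and J. D. Louck, Interpolation for symmetric functions, \emph{Adv. Math.} 117 (1996), 147--156.
\bibitem{De} A. Deitmar, Mellin transforms of Whittaker functions, \emph{Canad. Math. Bull.} 45 (2002), 364--377.
\bibitem{FG} S. Friedberg and D. Goldfeld, Mellin transforms of Whittaker functions, \emph{Bull. Soc. Math. France} 121 (1993), 91--107.
\bibitem{GSW} D. Goldfeld, E. Stade and M. Woodbury, An asymptotic orthogonality relation for $GL(n,\R)$, \emph{Algebra Number Theory} 19 (2025), 2185--2260; arXiv:2212.14534.
\bibitem{Ha} M. Hashizume, Whittaker functions on semisimple Lie groups, \emph{Hiroshima Math. J.} 12 (1982), 259--293.
\bibitem{KL} S. Kharchev and D. Lebedev, Eigenfunctions of $GL(N,\R)$ Toda chain: the Mellin--Barnes representation, arXiv:hep-th/0004065.
\bibitem{Ko} B. Kostant, Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight $\rho$, \emph{Selecta Math.} 2 (1996), 43--91.
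\bibitem{OC} N. O'Connell, Absorption times for discrete Whittaker processes and non-intersecting Brownian bridges, \emph{SIGMA} (2026), paper 069; arXiv:2601.06893.
\bibitem{Sk} E. K. Sklyanin, The quantum Toda chain, \emph{Lecture Notes in Phys.} 226, Springer, 1985, 196--233.
\bibitem{St01} E. Stade, Mellin transforms of $GL(n,\R)$ Whittaker functions, \emph{Amer. J. Math.} 123 (2001), 121--161.
\bibitem{St02} E. Stade, Archimedean $L$-factors on $GL(n)\times GL(n)$ and generalized Barnes integrals, \emph{Israel J. Math.} 127 (2002), 201--219.
\bibitem{ST} E. Stade and T. Trinh, Recurrence relations for Mellin transforms of $GL(n,\R)$ Whittaker functions, arXiv:1812.11681.
\bibitem{Wa} N. R. Wallach, \emph{Real Reductive Groups II}, Academic Press, 1992.
\end{thebibliography}

\end{document}
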